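\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\m{{\mathfrak m}}

\title{The stable 4-genus and the divisibility of Seifert forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The stable topological 4-genus of a knot with indefinite Seifert form is smaller than its genus, provided the symmetrised form is divisible by at most one prime. For homotopy ribbon surfaces, this condition on the form cannot be weakened. We also compute the stable $\Z$-slice genus of all knots and the stable topological 4-genus of all torus knots.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K \subset S^3$ bounds connected, oriented, locally flat surfaces $F \subset B^4$. The least genus of these is the topological 4-genus $g_4(K)$. If we require $\pi_1(S^3 \setminus K) \to \pi_1(B^4 \setminus F)$ to be surjective, we obtain the homotopy ribbon genus $g_{hr}(K)$. If we require $\pi_1(B^4 \setminus F) \cong \Z$, we obtain the $\Z$-slice genus $g_\Z(K)$. These numbers lie between half the signature and the Seifert genus:
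$$\tfrac12 |\sigma(K)| \leq g_4(K) \leq g_{hr}(K) \leq g_\Z(K) \leq g(K).$$
Write $K^n$ for the connected sum of $n$ copies of $K$. Following Livingston~\cite{Li}, each of the three genera has a stable version
$$\widehat{g}_*(K)=\lim_{n \to \infty} \frac{1}{n} g_*(K^n)=\inf_n \frac{1}{n} g_*(K^n).$$

Baader~\cite{Ba} proved that $\widehat{g}_4(K)=g(K)$ forces $|\sigma(K)|=2g(K)$ if a minimal genus Seifert surface contains an annulus with framing $\pm 1$, and asked whether this hypothesis is needed. For a non-trivial knot $K$, let $V$ be the Seifert matrix of a minimal genus surface, and let $d(K)$ be the greatest common divisor of the entries of $V+V^T$. This odd number is determined by $g(K)$ and the homology of the double branched cover. It is also the greatest common divisor of the framings of all annuli in the surface, so Baader's hypothesis implies $d(K)=1$.

Feller and Lewark extended Baader's theorem to all knots with $d(K)=1$. They also showed that $\widehat{g}_\Z(K)=g(K)$ whenever $d(K)>1$ (\cite[Section~2.6]{FL1}, together with~\cite{FL2}). Any further progress therefore requires surfaces with non-cyclic group.

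\begin{theorem} Let $K$ be a non-trivial knot such that $d(K)$ is divisible by at most one prime. Then these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $\widehat{g}_4(K)=g(K)$,
\item[(ii)] $\widehat{g}_{hr}(K)=g(K)$,
\item[(iii)] $|\sigma(K)|=2g(K)$.
\end{enumerate}
\end{theorem}

The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) hold for all knots, since the signature is additive. The implication (ii) $\Rightarrow$ (iii) has counterexamples for every indefinite Seifert form that Theorem~1 leaves out.

\begin{theorem} Let $V$ be a Seifert matrix of size $2g>0$ such that $V+V^T$ is divisible by two distinct primes. Then there is a knot $K$ of genus $g$ with Seifert matrix $V$ and $\widehat{g}_{hr}(K)=g$.
\end{theorem}

For example, $V=\left(\begin{smallmatrix} 0 & 8 \\ 7 & 0 \end{smallmatrix}\right)$ yields an algebraically slice knot of genus one with $g_{hr}(K^n)=n$ for all $n$. This settles the homotopy ribbon version of Baader's question. We have not settled the original version when $d(K)$ has two or more distinct prime factors.

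\begin{question} Do the knots constructed for Theorem~2 satisfy $\widehat{g}_4(K)=g(K)$?
\end{question}

If they do not, then $g_4 \neq g_{hr}$ for some knot. Thus removing the hypothesis from Baader's theorem altogether would disprove the genus version of the topological slice-ribbon conjecture.

Our third result is quantitative. For $\omega \in S^1 \setminus \{1\}$, let $\sigma_\omega(K)$ and $\eta_\omega(K)$ be the signature and the nullity of $(1-\omega)V+(1-\bar\omega)V^T$. Let $\nu(K)$ be the largest corank of $\tau V-V^T$, where $\tau$ runs through the non-zero elements of all finite fields. Put
$$\beta(K)=\max \Big\{ \nu(K), \ \max_{\omega} \big(|\sigma_\omega(K)|+\eta_\omega(K)\big) \Big\}.$$

\begin{theorem} Every knot satisfies $\widehat{g}_\Z(K)=\frac12 \beta(K)$. In particular, $\widehat{g}_4(K) \leq \frac12 \beta(K)$.
\end{theorem}

\begin{corollary} If $d(K)=1$ and $|\sigma(K)|<2g(K)$, then
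$$\widehat{g}_4(K) \leq g(K)-\tfrac12.$$
The constant $\frac12$ is optimal, even under Baader's hypothesis.
\end{corollary}

Baader and Lewark~\cite{BL} obtained a gap of $\frac13$ for prime homogeneous knots that are neither positive nor negative, and a gap of $\frac12$ when both framings $+1$ and $-1$ occur. Iltgen~\cite{Il} obtained $\frac12$ for certain twist knots.

As a last application, the Levine--Tristram bound is stably sharp for a large class of knots. For torus knots on three strands, it is known to be sharp before stabilisation~\cite{BBL}.

\begin{corollary} Let $K$ be a knot with cyclic Alexander module whose Alexander polynomial $\Delta_K$ has roots on the unit circle, all of them simple, for example a non-trivial torus knot. Then
$$\widehat{g}_4(K)=\tfrac12 \max \{ |\sigma_\omega(K)| : \Delta_K(\omega) \neq 0 \}.$$
\end{corollary}

The three theorems are proved in the next three sections, which are independent of each other. We write $\Lambda=\Z[t^{\pm 1}]$, and $A^*$ for the conjugate transpose of a matrix $A$ over a group ring.

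\section{Constructing surfaces with virtually cyclic group}

Let $\Sigma$ be a Seifert surface of minimal genus $g$ for $K$, and let $\Sigma^n$ be the boundary connected sum of $n$ copies of $\Sigma$. We denote the Seifert forms of all these surfaces by $V$. The standing assumptions of this section are:
\begin{enumerate}
\item[(i)] $V+V^T$ is indefinite,
\item[(ii)] $d=d(K)=p^a$, for an odd prime $p$ and some $a \geq 0$.
\end{enumerate}
We will compress $\Sigma^n$ in a stabilised 4-ball, and then use further copies of $\Sigma$ to undo the stabilisation. Surgery over a non-cyclic solvable group was used earlier by Friedl and Teichner~\cite{FT} to construct slice discs. Our first lemma adapts the two lemmas of~\cite{Ba}.

\begin{lemma} For some $n \in \N$, there are classes $u,v \in H_1(\Sigma^n,\Z)$ with
$$V(u,u)=V(v,v)=V(v,u)=0, \qquad V(u,v)=d,$$
such that $u$ is represented by a non-separating simple closed curve $c$ with Arf invariant zero.
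\end{lemma}

\begin{proof} The framings $V(w,w)$ of classes $w$ in all the surfaces $\Sigma^n$ form a set of integers that is closed under addition and contains numbers of both signs. It is therefore a subgroup, namely $d\Z$.

Choose $w_1,w_2 \in H_1(\Sigma,\Z)$ with $V(w_1,w_2)-V(w_2,w_1)=1$, and put $k=V(w_2,w_1)$. In other copies of $\Sigma$, choose a class $w_3$ with framing $d$. The classes $u=w_1+w_3$ and $v=dw_2-kw_3$ satisfy $V(u,v)=d$ and $V(v,u)=0$. We cancel the framings of $u$ and $v$ by adding classes supported in two further, disjoint sets of summands. Since $w_1$ is primitive, so is $u$. Hence $u$ is represented by a non-separating simple closed curve $c$. Finally, double the surface and replace $u,v,c$ by $(u,u)$, $(v,0)$, $c \# c$.
\end{proof}

Fix $n,u,v,c$ as in Lemma~1, and let
$$\pi=\langle t,x \mid x^d=1, \ txt^{-1}=x^{-1} \rangle.$$
We write $\lambda$ for equivariant intersection forms, with $\lambda(\alpha e,\alpha' e')=\alpha \lambda(e,e') \overline{\alpha'}$. Let $H=\left(\begin{smallmatrix} 0 & I \\ I & 0 \end{smallmatrix}\right)$.

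\begin{lemma} For some $m$, the knot $K^n$ bounds a locally flat surface $F$ of genus $ng-1$ in $X=B^4 \# m(S^2 \times S^2)$ with the following properties.
\begin{enumerate}
\item[(a)] The group $\pi_1(X \setminus F)$ is $\pi$, the element $t$ is a meridian, and $\pi_1(S^3 \setminus K^n) \to \pi$ is surjective.
\item[(b)] There are $e_1,\ldots,e_{2m} \in \pi_2(X \setminus F)$ with $(\lambda(e_i,e_j))=H+B+B^*$, where all entries of $B$ are multiples of $d(x-1)$.
\end{enumerate}
\end{lemma}

\begin{proof} A knot with Arf invariant zero bounds a null-homologous locally flat disc, whose complement has infinite cyclic group, in $X=B^4 \# m(S^2 \times S^2)$ for some $m$ (see~\cite{FL2}). Let $D$ be such a disc for $c$, vertical in a collar $S^3 \times [0,1]$ of $\partial X$, and let $x$ be its meridian. As $c$ has framing zero, an annular neighbourhood of $c$ in $\Sigma^n$ extends to a thickening $D \times [-1,1]$. The 3-manifold
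$$R=(\Sigma^n \times [0,1]) \cup (D \times [-1,1])$$
has boundary $\Sigma^n \cup F$, where $F$ is a connected surface of genus $ng-1$ bounded by $K^n$.

The space $X \setminus R$ is homotopy equivalent to $X \setminus D$, and $\pi_1(R)$ is a quotient of $\pi_1(\Sigma^n)$. By van Kampen's theorem, $\pi_1(X \setminus F)$ is generated by $x$ and a meridian $t$ of $K^n$, with relations that identify the two push-offs of each loop in $\Sigma^n$:
$$t x^{V(u,w)} t^{-1}=x^{V(w,u)}, \qquad w \in H_1(\Sigma^n,\Z).$$
For $w=v$, we get $x^d=1$. For every $w$, the two exponents are opposite modulo $d$. If $w$ has intersection number $\pm 1$ with $u$, they differ by one, so they are units modulo $d$. Hence the group is $\pi$. The push-offs of the latter class lie in $S^3 \setminus K^n$ and generate $\langle x \rangle$. This proves~(a).

Both maps $\pi_2(X \setminus R) \to H_2(X \setminus R) \to H_2(X)$ are surjective, since $H_2(\Z)=0$ and $D$ is null-homologous. Lift a hyperbolic basis of $H_2(X)$ to classes $e_i \in \pi_2(X \setminus R)$. Their intersection matrix is Hermitian over $\Z[x^{\pm 1}]$ and equals $H$ at $x=1$. A symmetric Laurent polynomial vanishing at $1$ is an integral combination of the polynomials $(x^j-1)+(x^{-j}-1)$. Therefore the matrix can be written as $H+B+B^*$, with $B$ divisible by $x-1$.

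Suppose that $B$ is divisible by $(x-1)^j$. Transform the $e_i$ by the matrix $P=I-BH$. Writing $H=N+N^T$ with $N$ integral, we find
$$P(H+B+B^*)P^*=H+B_1+B_1^*, \qquad B_1=PBP^*-B+BNB^*.$$
Here $B_1$ is divisible by $(x-1)^{2j}$. By iteration, we may assume that $B$ is divisible by $(x-1)^{ad+1}$. Now we use assumption~(ii). In $\Z[x]/(x^d-1)$, the element $(x-1)^d$ is a multiple of $p$, so $(x-1)^{ad}$ is a multiple of $d$. This proves~(b).
\end{proof}

We need two known facts. First, the complement of a Seifert surface pushed into $B^4$ has group $\langle t \rangle$. Its second homotopy group is the first homology of the surface tensored with $\Lambda$, with intersection form $(1-t)V+(1-t^{-1})V^T$, for suitable orientation conventions (\cite{Ko}, see also~\cite[Section~5]{COT}). For $\Sigma^n$, the classes $u,v$ thus give spherical classes with
\begin{equation}\label{helper}
\lambda(u,u)=\lambda(v,v)=0, \qquad \lambda(u,v)=d(1-t).
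\end{equation}

The second fact is the sphere embedding theorem (\cite[Chapter~5]{FQ}, \cite[Chapter~20]{DET}). Let $W$ be a connected oriented 4-manifold with virtually cyclic fundamental group, and let $e_1,\ldots,e_{2m} \in \pi_2(W)$ have intersection matrix $H$. Then $e_1,\ldots,e_m$ are represented by disjoint locally flat spheres with trivial normal bundles, which admit geometrically dual immersed spheres. The usual hypotheses on framings and self-intersections are automatic here: in an oriented manifold, a class with $\lambda(e,e)=0$ has a framed immersed representative with vanishing self-intersection number.

\begin{proof}[Proof of Theorem~1] We have to show $\widehat{g}_{hr}(K)<g$ under the standing assumptions. Start with $X,F,e_i,B$ as in Lemma~2. Since $d$ is odd, $t$ normally generates $\pi$. So $x-1$ lies in the two-sided ideal of $\Z[\pi]$ generated by $1-t$, and every entry $B_{ij}$ is a finite sum of terms
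$$\alpha \, d(1-t) \, \overline{\alpha'}, \qquad \alpha,\alpha' \in \Z[\pi].$$
For each such term, take the boundary connected sum of $(X,F)$ with a new copy of $B^4$ containing a pushed-in copy of $\Sigma^n$. This changes neither $X$ nor property~(a). It provides classes $u,v$ as in~\eqref{helper}, orthogonal to all previous ones. Add $-\alpha u$ to $e_i$ and $\alpha' v$ to $e_j$. The effect on the intersection matrix is to remove the given term from $B$ and its conjugate from $B^*$. This is also true if $i=j$.

After finitely many steps, we have a surface $F \subset X$ of genus $Mg-1$ with boundary $K^M$, for some $M \in \N$, and $2m$ classes in $\pi_2(X \setminus F)$ with intersection matrix $H$. Apply the sphere embedding theorem in the exterior of $F$, and perform surgery on the resulting $m$ spheres. Because of the dual spheres, the fundamental groups of $X$ and $X \setminus F$ do not change. The new ambient manifold is simply connected, with boundary $S^3$ and Euler characteristic one. By Freedman's theorem~\cite{F}, it is homeomorphic to $B^4$. Therefore $g_{hr}(K^M) \leq Mg-1$, and $\widehat{g}_{hr}(K)<g$.
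\end{proof}

\section{Constructing knots with maximal homotopy ribbon genus}

In this section, $V$ is a Seifert matrix of size $2g$, and $p \neq q$ are primes dividing $V+V^T$. Both are odd. As in Gilmer's work~\cite{Gi}, a surface of genus less than $ng$ for $K^n$ forces a character to extend over its double branched cover. This character may be supported on very few summands. We will design $K$ so that, in a tower of covers of degrees $p,q,p,q,\ldots$, the supports have to grow beyond all bounds. The growth comes from triple cup products. A related obstruction to homotopy ribbon discs, based on triple linking numbers, appears in~\cite{PP}.

For a closed oriented 3-manifold $M$, the space $E=H^1(M,\F_q)$ carries a symmetric bilinear form and an alternating trilinear form,
$$b(x,y)=\langle x \cup \delta y,[M] \rangle, \qquad T(x,y,z)=\langle x \cup y \cup z,[M] \rangle,$$
where $\delta$ is the Bockstein homomorphism. If $M$ bounds a compact oriented 4-manifold, both forms vanish on the subspace of classes that extend over it.

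Suppose that $\Z/p$ acts on such a triple $(E,b,T)$, that $b$ is non-degenerate, and that $s=\dim E>0$. We call $E$ \emph{rigid} if
\begin{enumerate}
\item[(R1)] $T(B^\perp,B,B) \neq 0$ for all invariant subspaces $B$ with $s/2 \leq \dim B<s$,
\item[(R2)] $T(x,\cdot,\cdot) \neq 0$ for all $x \neq 0$,
\item[(R3)] no linear automorphism of $E$ takes $(b,T)$ to $(-b,-T)$.
\end{enumerate}
The same definition, and the next lemma, apply with $p$ and $q$ exchanged.

We will use a theorem of Brace and Daykin~\cite{BD}: if a family of subsets of a non-empty finite set covers that set, but no three of its members do, then the family contains at most $\frac{5}{16}$ of all subsets.

\begin{lemma} Let $E$ be rigid. Let $U \subset E^a$ be a subspace on which the orthogonal sums of $b$ and of $T$ vanish. Assume that $U$ is invariant under a map that acts on each summand as a generator of $\Z/p$. Then
$$2 \dim U \leq \left(s-\tfrac{1}{144}\right)a.$$
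\end{lemma}

\begin{proof} Fix an index $i$ and put $I=\{1,\ldots,a\} \setminus \{i\}$. For $S \subset I$, consider the invariant subspace
$$A_i(S)=\{u_i : u \in U, \ u_j=0 \text{ for all } j \in S\} \subset E.$$
Call $S$ \emph{free} if $A_i(S)=E$. Subsets of free sets are free. We make three observations.

\smallskip
(1) \emph{We have $\dim A_i(S)+\dim A_i(I \setminus S) \leq s$, with equality only if $S$ or $I \setminus S$ is free.} Indeed, let $u,u',u'' \in U$, where $u$ vanishes on $S$ and $u'$ on $I \setminus S$. Then $b(u_i,u_i')=0$ and $T(u_i,u_i',u_i'')=0$. So the two spaces are orthogonal. In the case of equality, the larger one, $B$, satisfies $T(B^\perp,B,B)=0$, and (R1) gives $B=E$.

\smallskip
(2) \emph{No three free sets, distinct or not, cover $I$.} Otherwise, evaluating on vectors of $U$ that vanish on these sets would give $T=0$ on $E$.

\smallskip
(3) \emph{No two free sets $S_1,S_2$ cover $I \setminus \{j\}$, for any $j \in I$.} Suppose they do. For $k=1,2$, choose a vector of $U$ that vanishes on $S_k$, has $i$-th coordinate $x$, and depends linearly on $x \in E$. Let $\phi_k x$ be its $j$-th coordinate. Then
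$$b(\phi_1x,\phi_2y)=-b(x,y), \qquad T(\phi_1x,\phi_2y,\phi_kz)=-T(x,y,z).$$
By the first equation, $\phi_1$ and $\phi_2$ are invertible. The second one and (R2) give $\phi_1=\phi_2$, which contradicts (R3).

\smallskip
Let $P_i(\theta)$ be the probability that a random set $S \subset I$, containing each element independently with probability $\theta$, is free. This is a non-increasing function of $\theta$. Applying~(2) to random partitions into two and three parts, we get
$$P_i(\theta)+P_i(1-\theta) \leq 1, \qquad P_i(\tfrac13) \leq \tfrac23.$$
Moreover, $P_i(\frac12) \leq \frac{5}{16}$. If $I$ is empty, there are no free sets, by~(2). If the free sets cover $I \neq \emptyset$, this is the theorem of Brace and Daykin. If some $j \in I$ lies in no free set, then (3) gives $P_i(\frac12) \leq \frac14$. Thus $P_i(\theta)+P_i(1-\theta) \leq \frac23+\frac{5}{16}=\frac{47}{48}$ for $\frac13 \leq \theta \leq \frac23$, and
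$$\int_0^1 \big(P_i(\theta)+P_i(1-\theta)\big) \, d\theta \leq 1-\tfrac{1}{144}.$$

Now choose $\theta_1,\ldots,\theta_a \in [0,1]$ uniformly and independently. Filtering $U$ according to the resulting order of the indices, and to the reverse order, we obtain
$$2\dim U=\sum_{i=1}^a \Big( \dim A_i(\{j : \theta_j<\theta_i\})+\dim A_i(\{j : \theta_j>\theta_i\}) \Big).$$
By~(1), each summand has expectation at most $(s-1)+(1-\frac{1}{144})$.
\end{proof}

We denote the $k$-fold cyclic branched cover of a knot $J$ by $M_k(J)$.

\begin{lemma} There is a knot $J$ such that $H^1(M_p(J),\F_q)$ and $H^1(M_q(J),\F_p)$ are both rigid with respect to the deck groups.
\end{lemma}

\begin{proof} Let $\Phi_p,\Phi_q$ be the cyclotomic polynomials. The Chinese remainder theorem in $\Z[t+t^{-1}]$ provides a symmetric $\Delta \in \Lambda$ with
$$\Delta(1)=1, \qquad \Delta \equiv q \bmod (q^2,\Phi_p), \qquad \Delta \equiv p \bmod (p^2,\Phi_q).$$
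Some knot has Alexander module $\Lambda/(\Delta)$, by~\cite{Le}. Let $J_0$ be the connected sum of $m$ copies of it, where $m$ is a large multiple of $8$. The $q$-primary part of the finite group $H_1(M_p(J_0),\Z)$ is $(\F_q[t]/\Phi_p)^m$. Hence $b$ is non-degenerate on $E=H^1(M_p(J_0),\F_q)$, and $s=(p-1)m$. Over $\overline{\F}_q$, the space $E$ splits into $m$-dimensional eigenspaces $E_\chi$, indexed by the non-zero $\chi \in \Z/p$, and $b$ pairs $E_\chi$ with $E_{-\chi}$.

We first show that a uniformly random invariant alternating trilinear form $T$ makes $(E,b,T)$ rigid with positive probability. Let $B$ be an invariant subspace of codimension $k$, with $1 \leq k \leq s/2$, and let $A=B^\perp$. Then $\dim A_{-\chi}=m-\dim B_\chi$, and the set $\mathcal X=\{\chi : \dim B_\chi \geq m/2\}$ is not empty. We claim that there are $\chi_0 \neq 0$ and $\chi_1,\chi_2 \in \mathcal X$ with
$$\chi_0+\chi_1+\chi_2=0, \qquad \dim A_{\chi_0} \geq k/p.$$
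If $\mathcal X$ contains all non-zero elements, take $\chi_0$ with $\dim A_{\chi_0}$ maximal and $\chi_1=\chi_2=-\chi_0/2$. Otherwise, $\mathcal X \cup \{0\}$ is not a subgroup. Then we find $\chi_1,\chi_2 \in \mathcal X$ whose sum $-\chi_0$ lies outside it, and $\dim A_{\chi_0}>m/2 \geq k/p$.

Choose $\lceil k/(4p) \rceil \leq m/8$ vectors in $A_{\chi_0}$ and $m/8$ vectors in each of $B_{\chi_1}$ and $B_{\chi_2}$, all linearly independent. Their triple wedge products, with one factor from each family, are linearly independent and invariant. So the linear condition $T(A,B,B)=0$ has codimension at least $km^2/(256p)$ among invariant forms. There are at most $q^{kpm}$ subspaces of codimension $k$. Therefore (R1) fails with probability at most
$$\sum_{k \geq 1} q^{\,k(pm-m^2/(256p))},$$
which tends to zero as $m \to \infty$. Condition (R2) follows from (R1): an irreducible invariant subspace $A$ of the radical of $T$ has dimension at most $p-1 \leq s/2$, so $B=A^\perp$ would violate (R1).

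For (R3), consider the non-degenerate quadratic form $Q$ that $b$ induces on $\bigwedge^3 E^*$. In an orthogonal basis,
$$Q(T)=\sum_{i<j<k} \frac{T(e_i,e_j,e_k)^2}{b(e_i,e_i)\,b(e_j,e_j)\,b(e_k,e_k)}.$$
This number changes sign when $(b,T)$ is replaced by $(-b,-T)$, so $Q(T) \neq 0$ implies (R3). As $p \neq q$, the form $Q$ remains non-degenerate on the non-zero space of invariant forms. Hence $Q(T) \neq 0$ with probability at least $1-2/q \geq 1/3$. For large $m$, we have found a suitable $T$. The same holds with $p$ and $q$ exchanged.

It remains to realise these two trilinear forms. Borromean surgery along a Y-graph in a 3-manifold preserves the first homology and the linking form, hence $b$. It changes the triple cup product by $\pm \gamma_1 \wedge \gamma_2 \wedge \gamma_3$, where the $\gamma_i$ are the homology classes of the leaves (\cite{Mat}, \cite{Mas}).

Given three elements $\gamma_i$ of the Alexander module of $J_0$, choose a Y-graph in $S^3 \setminus J_0$ whose leaves, based at the vertex, lie in the commutator subgroup and represent the $\gamma_i$. After crossing changes of the graph with itself and a choice of framings, the graph is trivial in $S^3$. Surgery along it then produces a new knot in $S^3$. The graph has $p$ disjoint lifts to $M_p(J_0)$, so the form $T$ changes by
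$$\pm \sum_{j=0}^{p-1} t^j\gamma_1 \wedge t^j\gamma_2 \wedge t^j\gamma_3.$$
Since $p$ is invertible in $\F_q$, such sums generate the group of all invariant forms. The Alexander module surjects onto $H_1(M_p(J_0),\F_q) \times H_1(M_q(J_0),\F_p)$. We can therefore adjust the two trilinear forms independently, by finitely many surgeries.
\end{proof}

Take a disc with $2g$ bands that has Seifert matrix $V$. Let $K_0$ be its boundary, and let $\xi_1,\ldots,\xi_{2g}$ be meridians of the bands. For $r \geq 1$, replace tubular neighbourhoods of $r$ parallel copies of each $\xi_i$ by copies of the oriented exterior $X_J$ of $J$, exchanging meridians and longitudes. This ties $r$ knots into each band. The resulting knot $K$ still has Seifert matrix $V$.

The manifold $Y=M_2(K)$ arises from $M_2(K_0)$ by replacing $4gr$ solid tori with copies of $X_J$. Both $H^1(Y,\F_p)$ and $H^1(Y,\F_q)$ have dimension $2g$. In a connected cyclic cover of $Y$ of prime degree, the preimage of a copy of $X_J$ is called a \emph{block} if it is connected.

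\begin{lemma} There is a constant $C$, independent of $r$, such that the following holds for $\{\ell,\ell'\}=\{p,q\}$ and $s=\dim H^1(M_{\ell'}(J),\F_\ell)$.
\begin{enumerate}
\item[(a)] Every connected $k$-fold cover $Y'$ of $Y$ has $\dim H^1(Y',\F_\ell) \leq Crk$.
\item[(b)] Every connected cyclic $\ell'$-fold cover $Y'$ of $Y$ has $a \geq r$ blocks, and $\dim H^1(Y',\F_\ell) \leq sa+C$.
\end{enumerate}
\end{lemma}

\begin{proof} The manifold $Y$ is the union of a fixed manifold and $4g$ exteriors of $r$-fold connected sums of knots with exterior $X_J$. So $\pi_1(Y)$ has at most $Cr$ generators, which gives~(a).

The lifts of the $\xi_i$ generate $H_1(M_2(K_0),\Z) \cong H_1(Y,\Z)$. A non-zero character is non-zero on one of them, and this accounts for $r$ blocks. The cover $Y'$ arises from the corresponding cover $Y_0'$ of $M_2(K_0)$ by replacing solid tori with blocks and with copies of $X_J$. By the Mayer--Vietoris sequence,
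$$H_1(Y',\Z) \cong H_1(Y_0',\Z) \oplus H_1(M_{\ell'}(J),\Z)^a.$$
There are only finitely many possible $Y_0'$, so (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~2] Put
$$\gamma=\frac{1}{144pq}, \qquad C'=C+2g+1, \qquad \varepsilon=\frac{\gamma}{2C'}<1,$$
and fix $r$ with $\gamma r/2-C' \geq 8g/\varepsilon$. Suppose that $K^n$ bounds a homotopy ribbon surface of genus at most $ng-1$. Let $Z_0$ be the double cover of $B^4$ branched along it. Then $\partial Z_0$ is the connected sum of $n$ copies of $Y$, the Euler characteristic satisfies $\chi(Z_0) \leq 2gn-1$, and $\pi_1(\partial Z_0) \to \pi_1(Z_0)$ is surjective.

Every connected finite cover $Z$ of $Z_0$ has connected boundary, and $\pi_1(\partial Z) \to \pi_1(Z)$ is surjective. Over any field, $H^1(Z)$ therefore injects into $H^1(\partial Z)$, and $b_3(Z)=0$. By duality and the exact sequence of the pair, $b_1(\partial Z) \leq b_1(Z)+b_2(Z)$. This means
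\begin{equation}\label{half}
2b_1(Z) \geq b_1(\partial Z)+1-\chi(Z).
\end{equation}

We will construct connected cyclic covers $Z_{j+1} \to Z_j$, of degree $p$ for even $j$ and $q$ for odd $j$. Let $D_j$ be the degree of $Z_j \to Z_0$. The lifts of the $n-1$ connected sum spheres cut $\partial Z_j$ into \emph{pieces}, each of which is a punctured connected cover of $Y$. Call a piece \emph{trivial} if it has degree one, \emph{new} if it is non-trivial and covers a trivial piece of $\partial Z_{j-1}$, and \emph{old} otherwise. Let $D_jx_j$ and $D_jy_j$ be the total degrees of the new and of the old pieces. Then
$$x_0=y_0=0, \qquad y_{j+1}=x_j+y_j, \qquad x_j \leq n.$$
We claim that if $y_j \leq \varepsilon x_j$, then $Z_{j+1}$ can be chosen with
\begin{equation}\label{growth}
x_{j+1} \geq \frac{1}{4g}+\frac{2}{\varepsilon}x_j.
\end{equation}
It then follows that $y_{j+1} \leq 2x_j \leq \varepsilon x_{j+1}$. So the construction continues forever and $x_j \to \infty$, a contradiction.

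To prove the claim, drop the index $j$. Let $\ell$ be the degree of the cover to be constructed, let $\ell'$ be the other prime, and use coefficients in $\F_\ell$. There are $D(n-x-y)$ trivial pieces. Let $H_0 \subset H^1(\partial Z)$ be the kernel of the restriction to these, so that
$$b_1(\partial Z)=\dim H_0+2gD(n-x-y).$$

By Lemma~5, the new pieces contain $a \geq rDx/\ell'$ blocks in total. The branch curve is null-homologous in $M_{\ell'}(J)$. Hence the first cohomology of a block relative to its boundary is the rigid space $E=H^1(M_{\ell'}(J),\F_\ell)$, of dimension $s$. Extension by zero defines a map $E^a \to H_0$ that preserves $b$ and $T$. It is injective, since $b$ is non-degenerate on $E^a$.

Let $\rho=\dim H_0-sa$. The manifold $\partial Z$ is the connected sum of its capped-off pieces and of copies of $S^1 \times S^2$. The number of the latter is $(n-1)D+1$ minus the number of pieces, which is at most $D(x+y)$. Lemma~5 gives
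$$\rho \leq D(x+y)+CDx+CrDy.$$

Let $L \subset H^1(\partial Z)$ be the image of $H^1(Z)$. By~\eqref{half},
$$2\dim L \geq sa+\rho-2gD(x+y)+D.$$
The forms $b$ and $T$ vanish on $L$. For $j \geq 1$, the deck group of $Z_j \to Z_{j-1}$ preserves $L$ and acts on each block as its deck group. So Lemma~3 applies to $L \cap E^a$, and
$$2\dim (L \cap H_0) \leq sa-\frac{a}{144}+2\rho.$$
This also holds for $j=0$, where $a=0$. Let $w$ be the dimension of the image of $L$ in the cohomology of the trivial pieces. The last three inequalities and the choice of $r$ yield
$$\frac{2w}{D} \geq 1+\gamma rx-C'(x+ry) \geq 1+\frac{8g}{\varepsilon}x.$$

A $w$-dimensional subspace of a coordinate space contains a vector with at least $w$ non-zero coordinates. Each trivial piece accounts for $2g$ coordinates. Hence some class in $H^1(Z)$ is non-zero on at least $w/(2g)>0$ trivial pieces. The cover $Z_{j+1}$ defined by this class has $x_{j+1} \geq w/(2gD)$, which proves~\eqref{growth}.

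We conclude that $g_{hr}(K^n)=ng$ for all $n$. In particular, $g(K)=g$.
\end{proof}

\section{Constructing unimodular summands}

By a theorem of Feller and Lewark~\cite[Theorem~1.1]{FL2}, $2g_\Z(K)$ is the least size of a Hermitian matrix $A$ over $\Lambda$ that presents the Blanchfield pairing of $K$ and for which $A(1)$ has signature zero. Call such matrices \emph{admissible}. For an admissible $A$ and $\omega \in S^1 \setminus \{1\}$, the matrix $A(\omega)$ has signature $\pm\sigma_\omega(K)$ and nullity $\eta_\omega(K)$, by~\cite[Lemma~3.2]{BF1}. Since $A$ presents the Alexander module, its largest corank modulo a maximal ideal of $\Lambda$ is $\nu(K)$. Hence $2g_\Z(K) \geq \beta(K)$. As $\beta(K^n)=n\beta(K)$, we obtain
$$\widehat{g}_\Z(K) \geq \tfrac12 \beta(K).$$

Over $\mathbb R[t^{\pm 1}]$, the least size of a presentation matrix was determined by Borodzik and Friedl~\cite{BF2}. To work over $\Lambda$, we borrow the idea behind Pfister's local-global principle: sums of squares become norms after passing to a multiple of the form.

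Fix an admissible matrix $A$ for $K^2$, of size $2h$, that has $\left(\begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix}\right)$ as a block summand. Put $k=h-\beta(K) \geq 1$. Then
\begin{enumerate}
\item[(i)] $A$ has rank at least $2k$ modulo every maximal ideal of $\Lambda$,
\item[(ii)] $A(\omega)$ has at least $k$ positive and $k$ negative eigenvalues, for all $\omega \in S^1$.
\end{enumerate}
We write $A_n$ for the block sum of $n$ copies of $A$.

\begin{lemma} Let $\mathcal S$ be a finite set of maximal ideals of $\Lambda$. There are pairwise $A$-orthogonal vectors $x_1,y_1,\ldots,x_k,y_k \in \Lambda^{2h}$ such that the polynomials $f_i=x_i^*Ax_i$ and $f_i'=-y_i^*Ay_i$ are positive on $S^1$ and lie in no ideal of $\mathcal S$.
\end{lemma}

\begin{proof} We may assume that $\mathcal S$ is non-empty and closed under conjugation. For a $2h \times 2k$ matrix $X$, let $D_j$ be the $j$-th leading principal minor of $X^*AX$, with $D_0=1$. The Gram--Schmidt process, cleared of denominators, turns the columns of $X$ into orthogonal vectors of norms $D_{j-1}D_j$. So it suffices to find $X$ over $\Lambda$ such that, for $1 \leq j \leq 2k$,
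\begin{enumerate}
\item[(a)] $D_j$ lies in no ideal of $\mathcal S$,
\item[(b)] $(-1)^{j-1}D_{j-1}D_j>0$ on $S^1$.
\end{enumerate}

For $\m \in \mathcal S$, the ring $\Lambda/(\m \cap \overline{\m})$ is a finite field or a product of two fields exchanged by the involution. Hermitian forms over such rings are diagonalisable, except for alternating forms in characteristic two with trivial involution. That case could only occur for $\m=(2,t-1)$, and it is excluded by the diagonal entry $1$ of $A$. By~(i) and the Chinese remainder theorem, some matrix $X_0$ satisfies~(a).

For $\omega \in S^1$, let $\Omega_\omega$ be the set of complex matrices that satisfy the inequalities~(b) with respect to $A(\omega)$. By~(ii), it is non-empty, and it contains real matrices if $\omega=\pm 1$. It is also path connected. Indeed, it deforms onto the set of orthonormal frames with the prescribed signs in a complement of the radical, and a connected unitary group acts transitively on these frames, by Witt's theorem.

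The inequalities are open in the pair $(\omega,X)$. We can thus subdivide the upper half circle into arcs with constant solutions, real at $\pm 1$, and join these solutions near each subdivision point $\omega$ by a path in $\Omega_\omega$. Extend the resulting continuous solution by $X(\bar\omega)=\overline{X(\omega)}$. Its Fourier coefficients are real, so it is a uniform limit of Laurent polynomial matrices with rational coefficients. Clearing denominators, we obtain a matrix $X_1$ over $\Lambda$ that satisfies~(b).

If $M$ is a large integer lying in all ideals of $\mathcal S$, then $X=X_0+MX_1$ satisfies both (a) and~(b).
\end{proof}

\begin{lemma} Let $\mathcal S$ be a finite set of maximal ideals of $\Lambda$. For some $n \in \N$, there is a $2hn \times kn$ matrix $L$ over $\Lambda$ such that $L^*A_nL=0$ and $A_nL$ has rank $kn$ modulo every ideal of $\mathcal S$.
\end{lemma}

\begin{proof} Let $f \in \Lambda$ be positive on $S^1$. By the Fej\'er--Riesz theorem, $f-\varepsilon=\varphi\bar\varphi$ for some $\varepsilon>0$ and a real polynomial $\varphi$. Let $c$ be a large integer lying in no ideal of $\mathcal S$, and round the coefficients of $c\varphi$ to obtain $\psi \in \Lambda$. Then
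$$c^2f-\psi\bar\psi=r_0+\sum_{j>0} r_j(t^j+t^{-j}),$$
with $r_0=\varepsilon c^2+O(c)$ and a bounded number of coefficients $r_j=O(c)$. So $r_0 \geq 2\sum_{j>0} |r_j|$, and the right side is a sum of terms $1$ and $(1 \pm t^j)(1 \pm t^{-j})$. Hence $c^2f$ is a sum of norms $\alpha\bar\alpha$, with $\alpha \in \Lambda$.

If a square matrix $G$ satisfies $G^*G=GG^*=\phi I$, then
$$\begin{pmatrix} G & \alpha I \\ -\bar\alpha I & G^* \end{pmatrix}$$
satisfies the same equations with $\phi+\alpha\bar\alpha$ in place of $\phi$. Thus $c^2fI_n=G^*G$ for some $n \times n$ matrix $G$, whenever $n$ is a sufficiently large power of two.

Apply this to the products $f_if_i'$ from Lemma~6, to get $G_i^*G_i=c^2f_if_i'I_n$. Let $e_1,\ldots,e_n$ be the standard basis of $\Lambda^n$, and let the columns of $L$ be the vectors
$$cf_i' \, x_i \otimes e_j+y_i \otimes G_ie_j \in \Lambda^{2h} \otimes \Lambda^n.$$
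Columns with different $i$ are orthogonal. Those with the same $i$ have Gram matrix $c^2(f_i')^2f_iI_n-f_i'G_i^*G_i=0$. Their pairing with the vectors $x_i \otimes e_j$ is a diagonal matrix with entries $cf_if_i'$, which is invertible modulo every ideal of $\mathcal S$.
\end{proof}

Two facts about the two-dimensional ring $\Lambda$ complete the argument. Finitely generated projective $\Lambda$-modules are free~\cite{Sw}. Further, if a matrix over $\Lambda$ has rank at least three modulo every maximal ideal, then its column span contains a unimodular vector~\cite[Theorem~A]{EE}. By induction, if it has rank at least $\rho \geq 2$ modulo every maximal ideal, then its column span contains a free direct summand of rank $\rho-2$ of the ambient module.

\begin{proof}[Proof of Theorem~3] Fix $s \geq 4$. We apply Lemma~7 repeatedly to obtain matrices $L_1,\ldots,L_s$, with corresponding numbers $n_i$. Let $Z_i \subset \operatorname{Spec} \Lambda$ be the closed set where $A_{n_i}L_i$ has rank less than $kn_i$. When choosing $L_i$, we let $\mathcal S$ contain a closed point of every irreducible component of every intersection of some of the sets $Z_1,\ldots,Z_{i-1}$, including $\operatorname{Spec} \Lambda$ itself. Then an intersection of $j$ of the sets $Z_i$ has dimension at most $2-j$. In particular, no maximal ideal lies in three of them.

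Replacing each $L_i$ by a block sum of copies of itself, we may assume that all $n_i$ are equal. Let $n=sn_1$, and let $L$ be the block sum of the $L_i$. Then $L^*A_nL=0$, and $A_nL$ has rank at least $\rho=(1-2/s)kn$ modulo every maximal ideal. So there are matrices $P_1,P_2$ with $P_1^*A_nLP_2=I_{\rho-2}$. The columns of $LP_2$ and $P_1$ have Gram matrix
$$\begin{pmatrix} 0 & I_{\rho-2} \\ I_{\rho-2} & * \end{pmatrix},$$
which is invertible over $\Lambda$ and has signature zero at $t=1$. Their span therefore splits off orthogonally. Its complement is free, and the form on the complement is given by an admissible matrix for $K^{2n}$, of size $2(hn-\rho+2)$. Consequently,
$$\widehat{g}_\Z(K) \leq \frac{hn-\rho+2}{2n} \leq \frac{\beta(K)}{2}+\frac{k+1}{s}.$$
Now let $s \to \infty$.
\end{proof}

\begin{proof}[Proof of Corollary~1] Let $V$ have size $2g=2g(K)$. If $\nu(K)=2g$, then $\tau V=V^T$ over some finite field. Subtracting the transposed equation gives $(\tau+1)(V-V^T)=0$. So $\tau=-1$, and the characteristic divides $d(K)$, which is impossible. On a real vector $w$, the form $(1-\omega)V+(1-\bar\omega)V^T$ takes the value $|1-\omega|^2V(w,w)$. Both signs occur, so $|\sigma_\omega(K)|+\eta_\omega(K) \leq 2g-2$. Hence $\beta(K) \leq 2g-1$, and Theorem~3 applies.

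The twist knots $K_n$ with Seifert matrix $\left(\begin{smallmatrix} 1 & 1 \\ 0 & -n \end{smallmatrix}\right)$, $n \geq 1$, have genus one, signature zero, and an annulus with framing $+1$. Iltgen~\cite{Il} proved $\widehat{g}_4(K_n) \geq \frac12-\frac{6}{2n+7}$, so the constant is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~2] At a simple root $\omega$ of $\Delta_K$, exactly one eigenvalue of $(1-\omega)V+(1-\bar\omega)V^T$ vanishes, and it changes sign. So $|\sigma_\omega(K)|+\eta_\omega(K)$ is the larger of the two neighbouring values of $|\sigma_\omega(K)|$. This number is at least one, while $\nu(K) \leq 1$. Thus $\beta(K)$ is the maximum in the statement, and Theorem~3 gives the upper bound. The lower bound is the Levine--Tristram bound, which holds for locally flat surfaces~\cite{Po}.
\end{proof}

\end{document}
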